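\documentclass[final,times,1p,reqno,11pt]{elsarticle}
\usepackage{enumerate,amsfonts,amsmath,amsthm,amssymb,hyperref}

\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bc}{\mathbf C}
\newcommand{\bu}{\mathbf U}
\newcommand{\bs}{\mathbf S}
\newcommand{\G}{\mathcal G_2}
\newcommand{\bw}{{\textstyle\bigwedge}}
\journal{\relax}

\begin{document}
\begin{frontmatter}
\title{A short proof that Kirillov-Reshetikhin modules are projective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chari and Greenstein found a presentation and an alternating character formula for the projective covers
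in certain categories of graded modules over $\lie g\otimes\bc[t]/(t^2)$. They deduced that
graded limits of Kirillov-Reshetikhin modules of classical type are projective.
We derive both of their theorems from one application of the PBW theorem to $\lie n^-$-coinvariants.
No resolutions or extension groups are needed.
\end{abstract}
\end{frontmatter}

\section*{Introduction}

Kirillov-Reshetikhin modules are among the best understood simple modules of a quantum affine algebra.
When the underlying simple Lie algebra $\lie g$ is classical, their limits at $q=1$ are graded modules over
$\lie g\otimes\bc[t]/(t^2)$ with a small presentation \cite{Ch,CM}. Chari and Greenstein \cite{CG} showed that these limits
are projective in suitable Serre subcategories. Their two main theorems hold for every simple $\lie g$ and concern
the subcategories attached to a dominant weight and a face $\Psi$ of the root polytope.
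The first presents the projective covers of the simple objects, and the second is an alternating formula for their
graded characters. Naoi \cite{N} later identified graded limits of minimal affinizations in types $B$ and $C$ with such projective covers,
and Sam \cite{S} proved the Jacobi-Trudi formula conjectured in \cite{CG}.

The proof in \cite{CG} has several stages. The indexing set of the subcategory is shown to be interval closed by an induction that exchanges roots,
so that the truncation theory of \cite{CG1,CG2} applies. The relations are then verified one family at a time, and a splitting argument
shows that they suffice. The character formula is deduced from the computation of $\operatorname{Ext}$ groups and a matrix identity in \cite{CG2}.
The homological theory was extended to $\lie g\ltimes V$ by Chari, Khare and Ridenour \cite{CKR}.
Bianchi, Chari, Fourier and Moura \cite{BCFM} extended both theorems to multigraded algebras,
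again reaching the character formula through projective resolutions and $\operatorname{Ext}$ groups.

Here we start from the relations. They generate a submodule $K$ of an induced module $P$, and the PBW theorem
gives spanning sets of monomials for the $\lie n^-$-coinvariants of $K$ and of $P/K$. A single linear function separates the weights of the two sets.
Hence $K$ is exactly the sum of the $\lie g$-isotypic components that the subcategory forbids.
This gives the presentation, the projectivity and the multiplicities at once. The character formula is then one homogeneous
part of the identity $\prod(1-tx_j)\cdot\prod(1-tx_j)^{-1}=1$.

Several ingredients have earlier sources. The inequality in Section~\ref{s:d} is that of \cite[Lemma~2.3]{CG2}.
That the forbidden components form a submodule was proved by a different argument in \cite[Lemma~2.4]{CG2}.
Bounding highest weights by the weights of $\bu(\lie n^-)$-generators is an idea found in \cite{Ch}, \cite[\S2.6]{CG} and \cite[Lemma~1.1]{BCFM}.
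The product identity is the Euler characteristic of the Koszul complex used in \cite{CG2}. The simplification comes from applying the
bound to $K$ as well as to $P/K$, and from truncating characters in place of complexes.
Our proof of the two theorems assumes only the PBW theorem and textbook facts on finite-dimensional $\lie g$-modules.

Section~\ref{MR} sets up the notation and states the theorems, and Section~\ref{PF} proves them.
The application to Kirillov-Reshetikhin modules occupies Section~\ref{KR}.

\section{The main results}\label{MR}

\subsection{}\label{s:g}
We follow the notation of \cite{CG}. Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a complex simple Lie algebra of finite dimension and put
$\lie b=\lie h\oplus\lie n^+$. Write $R\supset R^+$ for the roots and positive roots, $P^+$ for the dominant integral weights, and $(\cdot,\cdot)$ for the form on $\lie h^*$
coming from the Killing form. For $\alpha\in R^+$ choose root vectors $x^\pm_\alpha\in\lie g_{\pm\alpha}$. The simple roots, simple coroots and fundamental weights are
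$\alpha_i$, $h_i$ and $\omega_i$, $i\in I$, and $x_i^\pm=x^\pm_{\alpha_i}$. For $S\subset R^+$ put $\lie n^-_S=\bigoplus_{\alpha\in S}\lie g_{-\alpha}$.

Finite-dimensional $\lie g$-modules are direct sums of the simple modules $V(\mu)$, $\mu\in P^+$, whose characters $\ch V(\mu)$ are linearly independent.
By \cite[\S21.4]{H}, $V(\mu)$ has a generator $v=v_\mu$ with the defining relations
\begin{equation}\label{rel1}
\lie n^+v=0,\qquad hv=\mu(h)v\quad(h\in\lie h),\qquad (x_i^-)^{\mu(h_i)+1}v=0\quad(i\in I).
\end{equation}
The vectors $(x_i^-)^{\mu(h_i)+1}v$ are singular in the Verma module, so the last family of relations alone presents $V(\mu)$ as an $\lie n^-$-module.

\subsection{}
Let $\lie a=\lie g\ltimes\lie g_{\ad}\cong\lie g\otimes\bc[t]/(t^2)$, where $\lie g_{\ad}=\{x_{\ad}:x\in\lie g\}$ is an abelian copy of the adjoint module.
We place $\lie g$ in grade $0$ and $\lie g_{\ad}$ in grade $1$. The category $\G$ consists of the graded $\lie a$-modules
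$V=\bigoplus_{s\in\bz_+}V[s]$ with all $V[s]$ finite-dimensional, and of the grade-preserving module maps. Put $\ch_tV=\sum_st^s\ch V[s]$.

Let $\Lambda=P^+\times\bz_+$. For $(\mu,r)\in\Lambda$, the simple object $\ev_rV(\mu)$ is $V(\mu)$ placed in grade $r$, with $\lie g_{\ad}$ acting by zero.
Call $(\nu,s)\in\Lambda$ a \emph{label} of $V$ if $V(\nu)$ occurs in the $\lie g$-module $V[s]$. For $\Gamma\subset\Lambda$, the objects with all labels
in $\Gamma$ form a full subcategory $\G[\Gamma]$, and $V^\Gamma$ denotes the largest quotient of $V$ belonging to it.

A pair $(\nu,r+1)\in\Lambda$ \emph{covers} $(\mu,r)\in\Lambda$ when $\nu-\mu\in R\cup\{0\}$. The covers generate a partial order on $\Lambda$.
A subset is \emph{interval closed} if it contains everything that lies between two of its elements.

\subsection{}\label{s:P}
For $(\mu,r)\in\Lambda$ consider the induced module
$$
P(\mu,r)=\bu(\lie a)\otimes_{\bu(\lie g)}\ev_rV(\mu),\qquad p_{\mu,r}=1\otimes v_\mu .
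$$
Like any induced module, it inherits its presentation: it is generated by $v=p_{\mu,r}$, of grade $r$, subject to \eqref{rel1}.
The PBW theorem and Frobenius reciprocity give
\begin{equation}\label{ind}
P(\mu,r)[r+k]\cong_{\lie g}\bs^k(\lie g)\otimes V(\mu),\qquad
\Hom_{\G}(P(\mu,r),V)\cong\Hom_{\lie g}(V(\mu),V[r]),
\end{equation}
where $\bs^k$ is the $k$th symmetric power.

\subsection{}
Fix a nonzero $\xi\in P^+$ and put
$$
M=\max_{\beta\in R}(\beta,\xi)>0,\qquad \Psi=\{\alpha\in R:(\alpha,\xi)=M\}.
$$
For dominant $\xi$, the condition $\xi\ne0$ is equivalent to the condition $\Psi\subset R^+$ imposed in \cite{CG}. For $\lambda\in P^+$ let
$$
\Gamma(\lambda,\Psi)=\Lambda\cap\{(\lambda-\beta_1-\dots-\beta_s,\,s): s\in\bz_+,\ \beta_1,\dots,\beta_s\in\Psi\}.
$$
The following are Theorems~1 and~2 of \cite{CG}.

\begin{thm}\label{thm1}
Let $\lambda\in P^+$. The set $\Gamma=\Gamma(\lambda,\Psi)$ is finite and interval closed. If $(\mu,r)\in\Gamma$, then $P(\mu,r)^\Gamma$ is a
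finite-dimensional projective cover of $\ev_rV(\mu)$ in $\G[\Gamma]$. It is presented by the image $v$ of $p_{\mu,r}$, the relations \eqref{rel1}, and the relations
\begin{equation}\label{rel2}
\lie n^+_{\ad}v=0,\qquad \lie h_{\ad}v=0,\qquad (x^-_\alpha)_{\ad}v=0\quad(\alpha\in R^+\setminus\Psi).
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
For every $\lambda\in P^+$,
$$
\ch V(\lambda)=\sum_{(\nu,s)\in\Gamma(\lambda,\Psi)}(-t)^s\,c^\lambda_{\nu,s}\,\ch_tP(\nu,0)^{\Gamma(\nu,\Psi)},
$$
where $c^\lambda_{\nu,s}=\dim\{v\in(\bw^s\lie n^-_\Psi)_{\nu-\lambda}:(x_i^-)^{\nu(h_i)+1}v=0\text{ for all }i\in I\}$.
\end{thm}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{PF}

In this section $\lambda\in P^+$ is fixed and $\Gamma=\Gamma(\lambda,\Psi)$.

\subsection{}\label{s:d}
For a weight $\nu$ and an integer $s$ put
$$
d(\nu,s)=(\nu,\xi)+sM .
$$
This function is additive. If $\gamma\in R\cup\{0\}$, then $d(\gamma,1)\ge0$, with equality exactly when $\gamma\in-\Psi$.
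So for $\gamma_1,\dots,\gamma_k\in R\cup\{0\}$ we have
\begin{equation}\label{face}
d(\mu+\gamma_1+\dots+\gamma_k,\,r+k)\ge d(\mu,r),\quad\text{with equality if and only if all }\gamma_j\in-\Psi .
\end{equation}
In particular, $d$ takes the constant value $d(\lambda,0)$ on $\Gamma$.

The first assertion of Theorem~\ref{thm1} follows. For $(\nu,s)\in\Gamma$ we have $(\nu,\xi)\ge0$, so $sM\le d(\lambda,0)$. Thus $s$ is bounded and $\Gamma$ is finite.
If a chain of covers begins and ends in $\Gamma$, then by \eqref{face} each of its steps subtracts an element of $\Psi$. The whole chain therefore lies in $\Gamma$,
and $\Gamma$ is interval closed.

\subsection{}\label{s:coinv}
For a $\lie g$-module $W$ write $\overline W=W/\lie n^-W$. The space $\overline{V(\nu)}$ is a line of weight $\nu$. By complete reducibility,
\begin{equation}\label{coinv}
\dim\overline W_\nu=\dim\Hom_{\lie g}(W,V(\nu))
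\end{equation}
whenever $W$ is finite-dimensional and $\nu\in P^+$. So the labels of an object $V$ of $\G$ are precisely the pairs (weight, grade) that occur in $\overline V$.

\subsection{}\label{s:key}
Let $\lie z\subset\lie g_{\ad}$ be the sum of the weight spaces whose weights are not in $-\Psi$.
Then $\lie g_{\ad}=\lie z\oplus(\lie n^-_\Psi)_{\ad}$, and the relations \eqref{rel2} say that $\lie zv=0$. For any $(\mu,r)\in\Lambda$ define
$$
K(\mu,r)=\bu(\lie a)\,\lie z\,p_{\mu,r},\qquad N(\mu,r)=P(\mu,r)/K(\mu,r).
$$
Thus $N(\mu,r)$ is the module presented by \eqref{rel1} and \eqref{rel2}. Both theorems rest on the next statement.

\begin{prop}
Let $(\mu,r)\in\Lambda$.
\begin{enumerate}[{\rm(i)}]
\item Every label $(\nu,s)$ of $K(\mu,r)$ satisfies $d(\nu,s)>d(\mu,r)$.
\item Every label $(\nu,s)$ of $N(\mu,r)$ equals $(\mu-\beta_1-\dots-\beta_k,\,r+k)$ for some $k\in\bz_+$ and $\beta_j\in\Psi$, and hence satisfies $d(\nu,s)=d(\mu,r)$.
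\end{enumerate}
\end{prop}

\begin{proof}
Write $p=p_{\mu,r}$. The weights $\gamma$ of $\lie z$ are those weights of $\lie g_{\ad}$ with $(\gamma,\xi)>-M$. Since $\xi$ is dominant, $[\lie b,\lie z]\subset\lie z$.
So $\lie b$ preserves both $\bc p$ and $\lie zp$, and the PBW factorization $\bu(\lie a)=\bu(\lie n^-)\bu(\lie g_{\ad})\bu(\lie b)$ gives
$$
P(\mu,r)=\bu(\lie n^-)\,\bu(\lie g_{\ad})\,p,\qquad K(\mu,r)=\bu(\lie n^-)\,\bu(\lie g_{\ad})\,\lie z\,p .
$$
Consider the monomials $y_1\cdots y_kp$, where the $y_j$ are weight vectors of $\lie g_{\ad}$; note that the $y_j$ commute.
The space $\overline{K(\mu,r)}$ is spanned by the images of the monomials with some $y_j\in\lie z$.
The space $\overline{N(\mu,r)}$ is spanned by the images of the others, in which all $y_j\in(\lie n^-_\Psi)_{\ad}$.
Now apply Section~\ref{s:coinv} and \eqref{face}.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm1}]
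Let $(\mu,r)\in\Gamma$ and $N=N(\mu,r)$. By Proposition~\ref{s:key}, all labels of $N$ lie in $\Gamma$ and no label of $K(\mu,r)$ does.
By Schur's lemma, every morphism from $P(\mu,r)$ to an object of $\G[\Gamma]$ vanishes on $K(\mu,r)$. Hence
\begin{equation}\label{PN}
P(\mu,r)^\Gamma=N(\mu,r),
\end{equation}
which is the required presentation. This module is finite-dimensional because $\Gamma$ is finite.

For $V$ in $\G[\Gamma]$, the same vanishing and \eqref{ind} give $\Hom_{\G}(N,V)\cong\Hom_{\lie g}(V(\mu),V[r])$. The right side is exact in $V$, so $N$ is projective in $\G[\Gamma]$.
Finally, $N$ is generated by the simple $\lie g$-module $N[r]=V(\mu)$. Every proper subobject is therefore contained in $\bigoplus_{s>r}N[s]$, the kernel of
$N\to\ev_rV(\mu)$, and this map is a projective cover.
\end{proof}

\subsection{}\label{s:prv}
To identify the coefficients in Theorem~\ref{thm2} we use a classical formula from \cite{PRV}. We include its short derivation from \eqref{coinv}.

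\begin{lem}
For a finite-dimensional $\lie g$-module $E$ and $\nu\in P^+$,
$$
\dim\Hom_{\lie g}(V(\nu),E\otimes V(\lambda))=\dim\{v\in E_{\nu-\lambda}:(x_i^-)^{\nu(h_i)+1}v=0\text{ for all }i\in I\}.
$$
\end{lem}

\begin{proof}
Let $W=E^*\otimes V(\nu)$. The left side is $\dim\Hom_{\lie g}(W,V(\lambda))=\dim\overline W_\lambda$.
The dual of $\overline W_\lambda$ consists of the $\lie n^-$-invariants of weight $-\lambda$ in $W^*=\Hom_\bc(V(\nu),E)$.
These are the $\lie n^-$-module maps $\phi:V(\nu)\to E$ with $\phi(v_\nu)\in E_{\nu-\lambda}$.
By the presentation of $V(\nu)$ over $\lie n^-$, the map $\phi\mapsto\phi(v_\nu)$ identifies them with the space on the right.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $m_{\nu,s}$ be the multiplicity of $V(\nu)$ in $\bw^s\lie g\otimes V(\lambda)$. By Lemma~\ref{s:prv}, it vanishes unless $\nu-\lambda$ is a weight of $\bw^s\lie g$.
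So \eqref{face} leaves two possibilities when $m_{\nu,s}\ne0$: either $(\nu,s)\in\Gamma$, or $d(\nu,s)>d(\lambda,0)$.
If $(\nu,s)\in\Gamma$, then \eqref{face} also gives $(\bw^s\lie g)_{\nu-\lambda}=(\bw^s\lie n^-_\Psi)_{\nu-\lambda}$, so $m_{\nu,s}=c^\lambda_{\nu,s}$ by the Lemma.

The series $\sum_s(-t)^s\ch\bw^s\lie g$ is the product of $1-te^\gamma$ over the weights $\gamma$ of $\lie g$, counted with multiplicity, and
$\sum_kt^k\ch\bs^k(\lie g)$ is its inverse. Multiplying $\ch V(\lambda)$ by both series and using \eqref{ind}, we get the finite sum
$$
\ch V(\lambda)=\sum_{(\nu,s)\in\Lambda}(-1)^sm_{\nu,s}\ch_tP(\nu,s)
=\sum_{(\nu,s)\in\Lambda}(-1)^sm_{\nu,s}\bigl(\ch_tN(\nu,s)+\ch_tK(\nu,s)\bigr).
$$
Expand both sides in the elements $t^k\ch V(\kappa)$, $(\kappa,k)\in\Lambda$, and keep only the terms with $d(\kappa,k)=d(\lambda,0)$.
The left side is unchanged. On the right, Proposition~\ref{s:key} shows that every $K(\nu,s)$ disappears, and that $N(\nu,s)$ is kept whole if
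$(\nu,s)\in\Gamma$ and disappears otherwise. Therefore
$$
\ch V(\lambda)=\sum_{(\nu,s)\in\Gamma}(-1)^sc^\lambda_{\nu,s}\ch_tN(\nu,s).
$$
By definition $\ch_tN(\nu,s)=t^s\ch_tN(\nu,0)$, and $N(\nu,0)=P(\nu,0)^{\Gamma(\nu,\Psi)}$ by \eqref{PN} with $\nu$ in the role of $\lambda$.
\end{proof}

\section{Kirillov-Reshetikhin modules and their characters}\label{KR}

\subsection{}\label{s:kr}
Now let $\lie g$ be classical and fix $i\in I$ and $m\in\bz_+$. Write $\epsilon_i(\alpha)$ for the coefficient of $\alpha_i$ in a root $\alpha$. The highest root $\theta$
has $\epsilon_i(\theta)\in\{1,2\}$. Put $\Psi_i=\{\alpha\in R^+:\epsilon_i(\alpha)=2\}$.

Let $KR(m\omega_i)$ be the graded limit of the Kirillov-Reshetikhin module of highest weight $m\omega_i$. It is obtained by specializing to $q=1$,
restricting to $\lie g\otimes\bc[t]$ and pulling back along $t\mapsto t+1$. As in \cite[\S3.5]{CG}, the only input from the quantum theory is
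Chari's description of this module (\cite[Theorem~2 and Corollary~2.1]{Ch}; see also \cite[\S2]{CM}).
It states that $KR(m\omega_i)$ is a graded $\lie a$-module, equal to $\ev_0V(m\omega_i)$ if $\epsilon_i(\theta)=1$.
If $\epsilon_i(\theta)=2$, it is presented by a vector $v$ of grade $0$, the relations \eqref{rel1} for $\mu=m\omega_i$, and
\begin{equation}\label{relKR}
\lie b_{\ad}v=0,\qquad (x_i^-)_{\ad}v=0 .
\end{equation}

\subsection{}\label{s:krp}
We recover \cite[Proposition~3.6]{CG}. The comparison of relations below goes back to \cite[\S1]{Ch}.

\begin{prop}
Let $\Gamma=\Gamma(m\omega_i,\Psi_i)$. Then $KR(m\omega_i)$ is isomorphic to $P(m\omega_i,0)^\Gamma$, the projective cover of $\ev_0V(m\omega_i)$ in $\G[\Gamma]$.
\end{prop}

\begin{proof}
If $\epsilon_i(\theta)=1$, then $\Gamma=\{(m\omega_i,0)\}$ and $\G[\Gamma]$ is semisimple, so the claim is clear. Otherwise $\Psi_i$ is the set $\Psi$ attached to $\xi=\omega_i$.
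By Theorem~\ref{thm1} it suffices to show that, given \eqref{rel1}, the relations \eqref{rel2} and \eqref{relKR} are equivalent. The former include the latter since $\alpha_i\notin\Psi_i$.

Conversely, assume \eqref{relKR} and let $A=\{x\in\lie g:x_{\ad}v=0\}$. The subalgebra $\lie p$ generated by $\lie b$ and the $x_j^-$, $j\ne i$, preserves $\bc v$,
so $[\lie p,A]\subset A$. If $\epsilon_i(\alpha)=0$, then $x^-_\alpha\in[\lie p,\lie h]\subset A$. If $\epsilon_i(\alpha)=1$, then $x_\alpha^-$ is a multiple of an iterated bracket
of the $x_j^-$ in which $x_i^-$ occurs once. It is thus obtained from $x_i^-\in A$ by successive brackets with elements of $\lie p$, and lies in $A$. This proves \eqref{rel2}.
\end{proof}

\subsection{}
The uniform character formula of \cite[Corollary~3.6]{CG} also follows.

\begin{cor}
With $\Gamma$ as in Proposition~\ref{s:krp},
$$
\ch_tKR(m\omega_i)=\sum_{(\nu,s)\in\Gamma}t^s\,b_{\nu,s}\,\ch V(\nu),
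$$
where $b_{\nu,s}=\dim\{v\in\bs^s(\lie n^-_{\Psi_i})_{\nu-m\omega_i}:(x_j^-)^{\nu(h_j)+1}v=0\text{ for all }j\in I\}$.
\end{cor}

\begin{proof}
We may assume that $\epsilon_i(\theta)=2$, so that $KR(m\omega_i)\cong N(m\omega_i,0)$. Let $(\nu,s)\in\Gamma$. It is not a label of $K(m\omega_i,0)$, so $V(\nu)$ has the same
multiplicity in $KR(m\omega_i)[s]$ as in $\bs^s(\lie g)\otimes V(m\omega_i)$. This multiplicity is $b_{\nu,s}$ by Lemma~\ref{s:prv}, because
$\bs^s(\lie g)_{\nu-m\omega_i}=\bs^s(\lie n^-_{\Psi_i})_{\nu-m\omega_i}$ by \eqref{face}.
\end{proof}

\end{document}
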